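\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\D}{\nabla_{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title[Sommerfeld condition for a large, rough index]{Explicit Sommerfeld condition and energy concentration for the electromagnetic Helmholtz equation with a large, rough index}
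\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $(\nabla+ib)^2u+nu=f$ in $\Rd$, $d\ge2$. Near infinity the index $n$ is bounded, bounded away from zero, and nondecreasing along rays up to an integrable error. Neither smallness nor angular regularity is assumed. We prove the limiting absorption principle, and we characterize the limit by a Sommerfeld condition whose wave number is the square root of a local average of $n$. If $n$ tends to $n_\infty(x/|x|)$, we obtain under logarithmic decay assumptions
\[
\int_{|x|\ge r_0}\Big|(\nabla+ib)u-in_\infty^{1/2}\frac{x}{|x|}u\Big|^2\frac{dx}{|x|}
\le C\int_{\Rd}(2+|x|)\log^2(2+|x|)\,|f|^2dx
\]
whenever $n_\infty$ is piecewise continuous with a square Dini modulus. The Dini condition and the power of the logarithm are optimal. We also remove the smallness hypothesis from the energy concentration estimate of Perthame, Vega and Zubeldia.
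\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Helmholtz equation
\begin{equation}\label{H}
(\nabla+ib(x))^2u+n(x)u=f,\qquad x\in\Rd,\quad d\ge2,
\end{equation}
where $b$ is a real magnetic potential and $n$ is a real index of refraction that may depend on the direction at infinity. Solutions are sought as limits, when $\eps\to0^+$, of the solutions $u_\eps$ of
\begin{equation}\label{He}
(\nabla+ib(x))^2u+n(x)u+i\eps u=f .
\end{equation}
The problem is to prove that the limit exists and to single it out by a radiation condition as simple as that of Sommerfeld.

We first review what is known. For an index tending to a constant, the classical references are Ikebe and Saito \cite{IS} and Agmon and H\"ormander \cite{AH}; refinements can be found in \cite{BVZ}, \cite{CDL}, \cite{St}. Very weak decay is allowed by Larsen \cite{La}, for $b=0$. He proves uniform bounds for $u_\eps$ when the negative part of the radial derivative of the long range part of $n$ has an integrable radial majorant that is $o(1/|x|)$. He proves convergence and a radiation condition when the whole gradient has such a majorant.

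In 1987 Saito \cite{S} treated $n=\lambda+O(1)$ with two derivatives of symbol type and $\lambda$ large. His radiation condition involves a solution of the eikonal equation. When $n$ tends to a smooth function $n_\infty(x/|x|)$, a spectral and scattering theory was developed by Herbst \cite{He} and by Hassell, Melrose and Vasy \cite{HMV}. It needs no smallness, it shows the role of the critical points of $n_\infty$, and the outgoing solutions in \cite{HMV} are described microlocally. Piecewise constant media were studied by Eidus \cite{E} and by J\"ager and Saito \cite{JS} under geometric conditions on the interfaces.

Perthame and Vega \cite{PV1}, \cite{PV2} obtained Morrey--Campanato bounds from a one-sided condition on $\partial_rn$. In the magnetic version due to Zubeldia \cite{Z}, this condition reads
\begin{equation}\label{small}
2\sum_{j\in\mathbb Z}\sup_{C(j)}\frac{(x\cdot\nabla n)_-+2^{2j}|B_\tau|^2}{n}<1,
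\end{equation}
with the notation recalled below. Assuming also that $n=n_\infty+O(1/|x|)$ with $n_\infty$ regular, these authors proved the energy estimate
\begin{equation}\label{introenergy}
\int_{|x|\ge R}|\nabla_\omega n_\infty|^2\,\frac{|u|^2}{|x|}\,dx<\infty .
\end{equation}
Combining \eqref{small} with Saito's theorem, they also proved the explicit condition
\begin{equation}\label{introrad}
\int_{|x|\ge 1}\Big|(\nabla+ib)u-in_\infty^{1/2}\frac{x}{|x|}u\Big|^2\frac{dx}{|x|}<\infty .
\end{equation}
This last result requires $n$ to be a small $C^2$ perturbation of a constant, because the eikonal equation has to be solved. In \cite{PV2} it is left open whether the smallness in \eqref{small} is needed. In \cite{Z} it is remarked that the hypotheses leading to \eqref{introenergy} do not seem to yield the limiting absorption principle.

Our purpose is to show that, for a fixed index, the finiteness of the sum in \eqref{small} is enough for the a priori bounds, the limiting absorption principle and a Sommerfeld condition. We then find the exact modulus of continuity of $n_\infty$ that gives \eqref{introrad}.

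We write $r=|x|$, $\omega=x/|x|$, $\D=\nabla+ib$, $\D^r=\omega\cdot\D$ and $\D^\perp=\D-\omega\D^r$. The magnetic field is $B_{jk}=\partial_kb_j-\partial_jb_k$, and $(B_\tau)_j=\sum_k\omega_kB_{kj}$. With $C(j)=\{2^j\le|x|\le2^{j+1}\}$, we set
\[
|||u|||_1^2=\sup_{R\ge1}\frac1R\int_{|x|\le R}|u|^2,\qquad
N_1(f)=\Big(\int_{|x|\le1}|f|^2\Big)^{1/2}+\sum_{j\ge0}\Big(2^j\int_{C(j)}|f|^2\Big)^{1/2},
\]
so that $\int|fu|\le CN_1(f)|||u|||_1$. We also put $M(u)^2=|||u|||_1^2+|||\D u|||_1^2$. Solutions are always weak solutions with $u,\D u\in L^2_{loc}$.

We assume that $b\in L^2_{loc}$ and that, for some $c_0>0$ and all real $\varphi\in H^1(\Rd)$,
\begin{equation}\label{loc}
\int|n|\varphi^2\le C\|\varphi\|_{H^1}^2,\qquad
\int n\varphi^2\le(1-c_0)\int|\nabla\varphi|^2+C\int\varphi^2 .
\end{equation}
Then $\D^2+n$ is self-adjoint in the form sense. For $f\in L^2$, \eqref{He} has a unique solution with $u_\eps,\D u_\eps\in L^2$. We also assume that
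\begin{equation}\label{ucp}
\D^2u+nu=0\ \text{ has no nonzero solution of compact support.}
\end{equation}
This is clearly necessary for uniform bounds. By unique continuation it holds, for instance, if $n$, $b$ and $\nabla\cdot b$ are locally bounded away from the origin.

The main hypothesis concerns infinity. There is $r_0\ge4$ such that, for $|x|>r_0/2$, we have $b\in W^{1,d+1}_{loc}$ and $n=p+Q$ with $p,Q$ real and
\begin{equation}\label{main}
0<n_0\le p\le n_1,\qquad \partial_rp\ge-m(r),\qquad |Q|+r|B_\tau|^2\le m(r).
\end{equation}
The derivative is taken in the sense of distributions, and $m$ is a bounded function with
\begin{equation}\label{m}
\int_{r_0}^\infty m(r)\,dr<\infty,\qquad \lim_{r\to\infty}r\,m(r)=0 .
\end{equation}
The regularity of $b$ is only qualitative; it holds in the Coulomb gauge if $B$ is locally bounded. Enlarging $r_0$, we may suppose that $|Q|\le n_0/2$. If $n$ lies between two positive constants near infinity and the sum in \eqref{small} is finite, then \eqref{main} and \eqref{m} hold with $p=n$.

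Our first result extends \cite[Theorem 1.1]{Z}.

\begin{thm}\label{T1}
Let $d\ge2$, assume \eqref{loc}--\eqref{m}, and let $N_1(f)<\infty$. Then, for $0<\eps\le1$,
\begin{equation}\label{apriori}
M(u_\eps)^2+\int_{|x|\ge r_0}\frac{|\D^\perp u_\eps|^2}{|x|}\le CN_1(f)^2 .
\end{equation}
Suppose in addition that $n_\infty\in C^{1,1}(S^{d-1})$ and that, for $|x|\ge r_0$,
\begin{equation}\label{W}
n=n_\infty(\omega)+W_1+W_2,\qquad |W_1|+|B|\le \frac Cr,\qquad r|\nabla^\perp W_2|^2\le m(r).
\end{equation}
Then
\begin{equation}\label{energy}
\int_{|x|\ge r_0}|\nabla_\omega n_\infty(\omega)|^2\frac{|u_\eps|^2}{|x|}\le CN_1(f)^2 .
\end{equation}
The constants are independent of $\eps$ and $f$.
\end{thm}

A wave does not resolve the oscillations of $n$ that are much finer than its wavelength, and the radiation condition has to reflect this. We call \emph{local average} of $n$ any function
\begin{equation}\label{average}
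\tilde n(x)=\int_{|y|=|x|}\psi_x(y)\,n(y)\,d\sigma(y),\qquad|x|\ge r_0,
\end{equation}
with a measurable kernel of the following kind. Each $\psi_x$ is nonnegative, has integral one, and is supported in the geodesic ball of radius one about $x$ on the sphere $|y|=|x|$. Its Lipschitz constant is bounded independently of $x$.

The second result needs nothing beyond the hypotheses of \eqref{apriori}.

\begin{thm}\label{T2}
Let $d\ge2$, assume \eqref{loc}--\eqref{m}, and let $N_1(f)<\infty$. As $\eps\to0^+$, $u_\eps$ and $\D u_\eps$ converge in $L^2_{loc}$ to $u$ and $\D u$, where $u$ solves \eqref{H} and satisfies the estimates of Theorem \ref{T1}. For any local average $\tilde n$, the function $u$ is the only solution of \eqref{H} such that
\begin{equation}\label{rad}
\lim_{R\to\infty}\frac1R\int_{r_0\le|x|\le R}\Big|\D u-i\tilde n^{1/2}\frac{x}{|x|}u\Big|^2dx=0 .
\end{equation}
Moreover,
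\begin{equation}\label{mass}
\lim_{R\to\infty}\frac1R\int_{r_0\le|x|\le R}\tilde n^{1/2}|u|^2=\Im\int f\bar u .
\end{equation}
\end{thm}

The theorem applies to $n=n_\infty(\omega)$ for any measurable $n_\infty$ between two positive constants. It also applies to a medium with $n=1$ in a star-shaped set, possibly unbounded, and $n=2$ outside. Even for an index tending to a constant, it gives the limiting absorption principle under a one-sided condition like the one that gives only uniform bounds in \cite{La}.

To pass from \eqref{rad} to an integral condition we need some regularity in $r$, but still none in $\omega$. Let $m_1>0$ be nonincreasing, with $r^2m_1(r)$ nondecreasing, and suppose that
\begin{equation}\label{m1}
|\partial_r^2p|+|Q|+|B_\tau|\le m_1(r)\quad(r\ge r_0),\qquad\int_{r_0}^\infty m_1(r)^2\,r\log^2r\,dr<\infty .
\end{equation}
An example is $m_1=Cr^{-1}(\log r)^{-3/2-\delta}$ with $\delta>0$. One may assume $|\partial_rp|\le m_1$ in place of $|\partial_r^2p|\le m_1$. Indeed, it suffices to replace $p$ by its mean over $[r,r+1]$ and to put the difference in $Q$.

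\begin{thm}\label{T3}
Let $d\ge2$ and assume \eqref{loc}--\eqref{m} and \eqref{m1}. For any local average $\tilde n$, the functions $u_\eps$, $0<\eps\le1$, and their limit satisfy
\begin{equation}\label{explicit}
\int_{|x|\ge r_0}\Big|\D u-i\tilde n^{1/2}\frac{x}{|x|}u\Big|^2\frac{dx}{|x|}\le C\int(2+|x|)\log^2(2+|x|)\,|f|^2dx,
\end{equation}
with $C$ independent of $\eps$ and $f$.
\end{thm}

\begin{cor}\label{cor}
Let $\varpi$ be nondecreasing with $\varpi(0^+)=0$. Suppose that $S^{d-1}$ is, up to a null set, a finite disjoint union of Lipschitz domains, on each of which $n_\infty$ has modulus of continuity $\varpi$. Suppose also that $|n(x)-n_\infty(\omega)|\le\varpi(1/r)$ for $r\ge r_0$. Then Theorem \ref{T2} holds with $n_\infty$ in place of $\tilde n$. So does Theorem \ref{T3} if
\begin{equation}\label{dini}
\int_0^1\varpi(t)^2\,\frac{dt}t<\infty .
\end{equation}
\end{cor}

This contains the explicit condition of \cite[Theorem 1.3]{Z}, taken with the decay of $B$ that is used in its proof, and the one of \cite{PV2}. In Saito's example $n=\lambda-x_1/|x|$, every $\lambda>1$ is now allowed. An index that is constant on each of finitely many Lipschitz cones may take arbitrary positive values.

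The next proposition shows that the hypotheses are sharp in several respects.

\begin{pro}\label{sharp}
Let $d\ge2$ and $b=0$.
\begin{itemize}
\item[(i)] Let $\varpi$ be concave, continuous and increasing, with $\varpi(0)=0$, and suppose that \eqref{dini} fails. Then \eqref{introrad} fails for some $f\in C_c^\infty$ and some $n=n_\infty(\omega)\ge1$ with modulus of continuity $C\varpi$.
\item[(ii)] The power $2$ of the logarithm cannot be lowered in \eqref{explicit}, even for $n=1$. It cannot be lowered in \eqref{m1}, even for $f\in C_c^\infty$.
\item[(iii)] Uniqueness in Theorem \ref{T2} fails for some $n=1+O(1/(r\log r))$.
\item[(iv)] Estimate \eqref{energy} fails for some Lipschitz $n=n_\infty(\omega)\ge1$.
\end{itemize}
\end{pro}

\begin{remark}
Our constants come from a compactness argument and depend on $b$ and $n$. We do not recover the scale invariant bounds that \eqref{small} gives in \cite{PV1}, \cite{PV2}, \cite{Z}. Theorem \ref{T2} complements, but does not contain, the results of \cite{S} and \cite[Theorem 1.2]{Z}, where $\partial_rn$ may be of size $1/r$ with either sign. We do not know whether \eqref{energy} holds for $n_\infty\in C^{1,\alpha}$ with $0<\alpha<1$.
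\end{remark}

The a priori bounds rely on known tools: Kato's functional and weights \cite{K}, the multiplier of \cite{PV1}, an integrating factor used by Vakulenko and Larsen (see \cite{La}), and a compactness argument as in \cite{IS}. For \eqref{energy} we regularize the tangential part of the multiplier of \cite{PV2}. The main new point is the proof of Theorem \ref{T2}. It uses the monotonicity in $r$ of the resolvent of the operator induced on spheres, and it pairs $u_\eps$ with a weak limit. Theorem \ref{T3} follows from a positive commutator estimate for incoming waves, in the spirit of Melrose \cite{Me}, carried out in the radial variable alone.

Section \ref{S2} rewrites the equation on spheres and explains why local averages appear. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, and Proposition \ref{sharp} in Section \ref{S6}. The differential identities are collected in the Appendix.

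\subsection*{Notation}
The letters $C$ and $c$ denote positive constants that may change from line to line. Inner products are linear in the first argument, and $\jp{r}=2+|r|$. We write $dF$ for the distributional derivative of a function $F$ of $r$. An integral without a domain is taken over the whole range of its variable.

\section{The equation on spheres}\label{S2}

From now on \eqref{loc}--\eqref{m} are in force. We add $r^{-2}$ to $m$.

By the diamagnetic inequality $|\nabla|u||\le|\D u|$ (see \cite{LL}), the bounds \eqref{loc} hold for $|u|$ with $\D u$ in place of $\nabla\varphi$. Testing \eqref{He} with $u_\eps$ and taking real and imaginary parts, we get
\begin{equation}\label{epsbound}
\eps\int\big(|u_\eps|^2+|\D u_\eps|^2\big)\le CN_1(f)|||u_\eps|||_1,\qquad0<\eps\le1 .
\end{equation}
In the same way, for real $\chi\in C_c^\infty$,
\begin{equation}\label{cacc}
\int|\D(\chi u)|^2\le C_\chi\int_{\operatorname{supp}\chi}\big(|u|^2+|\D^2u+nu|^2\big).
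\end{equation}
A sequence with $M(u_k)$ bounded is bounded in $W^{1,1}_{loc}$ and in some $L^q_{loc}$ with $q>2$. Hence it is precompact in $L^2_{loc}$. Suppose that $u_k$ solves \eqref{He} with a convergent sequence $\eps_k$ and with data converging in $L^2_{loc}$. Then \eqref{cacc} shows that, along a subsequence, $u_k$ and $\D u_k$ both converge in $L^2_{loc}$, and the limit is a solution.

Let $u$ solve \eqref{He} with $\eps\ge0$. By elliptic regularity, $u$ and $\D u$ belong to $H^1_{loc}$ for $r>r_0/2$. We pass to the radial gauge by setting
\[
\Phi(r\omega)=\int_{r_0}^r\omega\cdot b(s\omega)\,ds,\qquad a=r(b-\nabla\Phi).
\]
The field $a$ is tangential, it is bounded at $r=r_0$, and $\beta=r^{-1}\partial_ra$ satisfies $|\beta|=|B_\tau|$. Hence $a$ is locally bounded and $\Phi$ is locally Lipschitz.

Let $\cH=L^2(S^{d-1})$, with norm $\|\cdot\|$, and $\cV=H^1(S^{d-1})$. For $r\ge r_0$ we define
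\begin{equation}\label{XT}
X(r)=\frac1r(\nabla_\omega+ia(r\,\cdot)),\qquad T(r)=p(r\,\cdot)-X(r)^*X(r),\qquad X'=-\frac1rX+i\beta .
\end{equation}
Here $T(r)\le n_1$ is self-adjoint in $\cH$ with form domain $\cV$. We choose the representative of $p$ for which $p+\int_{r_0}^rm$ is nondecreasing and right-continuous on every ray. The functions
\[
v(r)=r^{\frac{d-1}2}e^{i\Phi}u(r\,\cdot),\qquad g(r)=r^{\frac{d-1}2}e^{i\Phi}f(r\,\cdot)
\]
satisfy $v\in H^1_{loc}(\cV)\cap H^2_{loc}(\cH)$ and
\begin{equation}\label{ode}
v''+Tv+i\eps v=h,\qquad h=g-Qv+\frac{(d-1)(d-3)}{4r^2}v,\qquad\|h\|\le\|g\|+Cm\|v\| .
\end{equation}
Up to the factor $r^{(d-1)/2}e^{i\Phi}$, $Xv$ is $\D^\perp u$ and $v'$ is $\D^ru+\frac{d-1}{2r}u$. Thus
\[
e(r)=\|v\|^2+\|v'\|^2+\|Xv\|^2
\]
is comparable to $\int_{|x|=r}(|u|^2+|\D u|^2)$, and $\int_{r_0}^Re\le CRM(u)^2$.

Let $\tilde p$ be the average of $p$ with the kernel in \eqref{average}. Then $n_0\le\tilde p\le n_1$ and $|\tilde n^{1/2}-\tilde p^{1/2}|\le Cm$. The following lemma takes the place of the eikonal equation. It says that the index acts through its average on functions that vary slowly on the sphere.

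\begin{lem}\label{local}
Fix $r\ge r_0$. Let $y,z\in\cV$ satisfy $z=py+X^*F+G$ with $F,G\in L^2$. Then
\[
\|z-\tilde py\|\le C\big(\|Xy\|+\|Xz\|+\|F\|+\|G\|\big),
\]
with $C$ independent of $r$ and $a$.
\end{lem}

\begin{proof}
We work on the sphere of radius $r$, where $X$ is a magnetic gradient. Cover it by unit balls whose doubles have bounded overlap, and let $\Omega$ be one of the doubles. In this proof norms are taken in $L^2(\Omega)$, and $\delta$ is the sum of the four norms on the right. Let $x$ be a point of the corresponding unit ball. Put $\psi=\psi_x$, $\lambda=\tilde p(x)$ and
\begin{equation}\label{xi}
\xi=z-\lambda y=(p-\lambda)y+X^*F+G .
\end{equation}
Then $\|X\xi\|\le C\delta$, and we claim that $\|\xi\|\le C\delta$. We use Poincar\'e's inequality with the mean $\int\psi\,\cdot$, together with the diamagnetic inequality. Let $K\ge1$ be a constant to be fixed.

Suppose first that $\|y\|\le K\delta$. Testing \eqref{xi} with $\psi\xi$ gives $\int\psi|\xi|^2\le CK\delta(\|\xi\|+\delta)$. Since $\|\xi\|^2\le C\int\psi|\xi|^2+C\delta^2$, the claim follows.

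Suppose now that $\|y\|>K\delta$. As $\int\psi(p-\lambda)=0$, we have
\[
\Big|\int\psi(p-\lambda)|y|^2\Big|\le C\|\nabla|y|^2\|_{L^1}\le C\delta\|y\| .
\]
Testing \eqref{xi} with $\psi y$ therefore gives $|\int\psi\xi\bar y|\le C\delta\|y\|$. Since $|\nabla(\xi\bar y)|\le|X\xi||y|+|\xi||Xy|$, it follows that $\int_\Omega|\xi||y|\le C\delta(\|y\|+\|\xi\|)$. Each of $|\xi|$ and $|y|$ is within $C\delta$ of a nonnegative constant in $L^2(\Omega)$. Hence
\[
\|\xi\|\|y\|\le C_1\delta(\|y\|+\|\xi\|),
\]
with $C_1$ independent of $K$. Taking $K\ge2C_1$ proves the claim.

Applying the claim at two points $x,x'$ of the unit ball, we get $|\tilde p(x)-\tilde p(x')|\,\|y\|\le C\delta$. So the integral of $|z-\tilde py|^2$ over the unit ball is at most $C\delta^2$. It remains to sum over the covering.
\end{proof}

\section{The energy estimate. Proof of Theorem \ref{T1}}\label{S3}

Kato's functional is $E=\|v'\|^2+\ip{Tv}{v}$. By Lemma \ref{A1} and \eqref{ode},
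\begin{equation}\label{dE}
dE\ge\Big(\frac3{2r}\|Xv\|^2-Cme-G\Big)dr,\qquad G=2(\|g\|+\eps\|v\|)\|v'\| .
\end{equation}
We have $|E|\le Ce$, $e\le C(E+2\|Xv\|^2)$ and $rm\to0$. Hence there are $C_0$ and $R_1$ such that the bounded function $\Lambda=\exp(C_0\int_{r_0}^rm)$ satisfies
\begin{equation}\label{dLE}
d(\Lambda E)\ge\Lambda\Big(\frac1r\|Xv\|^2-G\Big)dr,\qquad r\ge R_1 .
\end{equation}

\subsection{A Rellich type lemma}

\begin{lem}\label{rellich}
Let $u$ solve \eqref{H} with $f$ of compact support. If $\liminf_{r\to\infty}e(r)=0$, then $u$ has compact support.
\end{lem}

\begin{proof}
We work outside the support of $f$. For $k\ge1$ let $\varphi'=kr^{-2/5}$ and $w=\exp(\varphi)v$. Then
\[
w''+Tw=2\varphi'w'-(\varphi'^2-\varphi'')w+\exp(\varphi)h,\qquad\|\exp(\varphi)h\|\le Cm\|w\| .
\]
Set $E_k=\|w'\|^2+\ip{Tw}{w}+(\varphi'^2-r^{-3/4})\|w\|^2$. By Lemma \ref{A1}, $d(rE_k)$ is bounded below by
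\[
4r\varphi'\|w'\|^2+\Big(n_0+\tfrac15\varphi'^2-\tfrac14r^{-3/4}-3rm\Big)\|w\|^2-2\Big(\tfrac25\varphi'+r^{1/4}+Crm\Big)\|w\|\|w'\| .
\]
The absolute value of the last term is at most $4r\varphi'\|w'\|^2+C(\varphi'/r+r^{-1/10})\|w\|^2$, and $C\varphi'/r\le\frac15\varphi'^2+C'r^{-2}$. So $rE_k$ is nondecreasing on a half-line $r\ge R_2$ that does not depend on $k$.

Suppose that $v(r_1)\ne0$ for some $r_1>R_2$. Observe that
\[
\exp(-2\varphi)E_k=E+\varphi'(\|v\|^2)'+(2\varphi'^2-r^{-3/4})\|v\|^2 .
\]
We can fix $k$ such that $E_k(r_1)>0$, and then $E_k>0$ for $r\ge r_1$. For large $r$ we have $2\varphi'^2<r^{-3/4}$, and therefore $E+\varphi'(\|v\|^2)'>0$. If $(\|v\|^2)'>0$ for all large $r$, then $\liminf e>0$. Otherwise $E>0$ at arbitrarily large radii. Then \eqref{dLE} with $G=0$ gives $\liminf E>0$, and again $\liminf e>0$. Both cases contradict the hypothesis.
\end{proof}

\subsection{A priori estimates}

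\begin{pro}\label{Papriori}
For $0<\eps\le1$, estimate \eqref{apriori} holds and $\int_{r_0}^\infty me\,dr\le CN_1(f)^2$.
\end{pro}

\begin{proof}
Write $M=M(u_\eps)$, which is finite, and $K^2=M^2+N_1(f)M$. By \eqref{epsbound}, $\int G\le CN_1(f)M$. Since $e$ is integrable, we can integrate \eqref{dLE} from $r\ge R_1$ to infinity. This gives $E(r)\le CK^2$. After averaging over $R_1\le r\le2R_1$, it also gives
\begin{equation}\label{tang}
\int_{r_0}^\infty\|Xv\|^2\frac{dr}r\le CK^2 .
\end{equation}
Using $e\le C(E+2\|Xv\|^2)$ again, we obtain for any weight $0\le w\le1$
\begin{equation}\label{me}
\int_{r_0}^\infty wme\,dr\le CK^2\Big(\int_{r_0}^\infty wm\,dr+\sup_{r\ge r_0}rwm\Big).
\end{equation}
It remains to prove that $M\le CN_1(f)$.

Let $R\ge2r_0$ and $w_R=\min(r/R,1)$. By \eqref{dE},
\[
d(w_RE)\ge\Big(\frac cR\,e\,\mathbf 1_{r<R}-Cw_Rme-G\Big)dr .
\]
We integrate from $r_1$ to infinity and average over $r_0\le r_1\le2r_0$. By \eqref{m}, the bracket in \eqref{me} with $w=w_R$ tends to zero as $R\to\infty$. Therefore
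\begin{equation}\label{far}
\frac1R\int_{|x|\le R}\big(|u_\eps|^2+|\D u_\eps|^2\big)\le\delta(R)M^2+CN_1(f)M,
\end{equation}
where $\delta(R)\to0$ and $\delta$ is independent of $\eps$ and $f$.

If the desired bound is false, there are solutions $u_k$ with $\eps_k\to\eps_*\in[0,1]$, $M(u_k)=1$ and $N_1(f_k)\to0$. Along a subsequence, $u_k\to u$ and $\D u_k\to\D u$ in $L^2_{loc}$. If $\eps_*>0$, then $u=0$ by \eqref{epsbound}. If $\eps_*=0$, then $u$ solves the homogeneous equation, and \eqref{far} shows that $\liminf e=0$ for it. Hence $u=0$ by Lemma \ref{rellich} and \eqref{ucp}. We now use \eqref{far} for large $R$ and the local convergence for the remaining $R$. This gives $M(u_k)\to0$, a contradiction.
\end{proof}

\subsection{Concentration of the energy}

We now prove \eqref{energy}. Write $u=u_\eps$ and $N=N_1(f)$.

The field $Y_0(x)=(\nabla_\omega n_\infty)(x/|x|)$ is bounded, tangential and homogeneous of degree zero, and $|\nabla Y_0|\le C/r$. Let $Y$ be the tangential part of $\int Y_0(x+r^{1/2}y)\varrho(y)\,dy$, where $\varrho$ is a mollifier supported in the unit ball. Then
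\begin{equation}\label{Y}
|Y-Y_0|\le Cr^{-1/2},\qquad|\nabla Y|\le Cr^{-1},\qquad|\partial_rY|+|\nabla^2Y|\le Cr^{-3/2}.
\end{equation}
For the bound on $\partial_rY$ we use that $\partial_rY_0=0$ and that the directions of $x$ and $x+r^{1/2}y$ differ by $O(r^{-1/2})$.

Let $\zeta$ be a radial cutoff supported in $r_0<r<2R$ and equal to $1$ on $2r_0\le r\le R$, with $|\zeta'|\le C/r$. Put $Z=\zeta^2Y$ and
\[
I^2=\int\zeta^2|Y|^2\frac{|u|^2}r,\qquad J^2=\int\zeta^2|Y|^2\frac{|\D u|^2}r .
\]
The gradient of $\zeta^2|Y|^2/r$ is $O(r^{-2})$. So testing \eqref{He} with $\zeta^2|Y|^2u/r$ gives $J^2\le CI^2+CN^2$.

We apply Lemma \ref{A3} to $Z$. Since $Z$ is tangential, $\nabla\cdot Z=\zeta^2\nabla\cdot Y=O(1/r)$ and $\sum_k\omega_k\partial_jZ_k=-Z_j/r$. By \eqref{Y}, the first two integrands on the right of \eqref{morawetz} are bounded by
\[
\frac Cr|\D^\perp u|^2+\frac Cr|Z||\D^\perp u||\D u|+C(r^{-3/2}+|\zeta'|)\big(|u|^2+|\D u|^2\big).
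\]
The magnetic integrand is bounded by $C|Z||u|(|B_\tau||\D u|+|B||\D^\perp u|)$. By Proposition \ref{Papriori}, \eqref{main} and \eqref{W}, these terms contribute at most $CN(N+I+J)$. The term with $f-i\eps u$ is $O(N^2)$ by \eqref{epsbound}.

We split the left side of \eqref{morawetz} according to \eqref{W}:
\[
\int n\,\nabla\cdot(Z|u|^2)=-\int\zeta^2Y\cdot Y_0\frac{|u|^2}r+\int W_1\nabla\cdot(Z|u|^2)-\int Z\cdot\nabla^\perp W_2\,|u|^2 .
\]
The first term equals $-I^2+O(N^2)$. The second is at most $C\int(r^{-2}|u|^2+r^{-1}|Z||u||\D^\perp u|)\le CN(N+I)$ in absolute value. The third is at most $I(\int_{|x|\ge r_0}m|u|^2)^{1/2}\le CNI$.

Altogether $I^2\le CN(N+I)$, and so $I\le CN$. Letting $R\to\infty$ and using $|Y-Y_0|^2\le C/r$, we obtain \eqref{energy}. \qed

\section{Limiting absorption principle. Proof of Theorem \ref{T2}}\label{S4}

By Theorem \ref{T1}, every sequence $\eps_k\to0^+$ has a subsequence along which $u_{\eps_k}\to u$ and $\D u_{\eps_k}\to\D u$ in $L^2_{loc}$. The limit solves \eqref{H}, and it inherits the bounds of Section \ref{S3} by Fatou's lemma. We prove that every such limit satisfies \eqref{rad}, and then that \eqref{rad} determines the solution.

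\subsection{Sommerfeld radiation condition}

\begin{pro}\label{Prad}
Any limit $u$ as above satisfies \eqref{rad}.
\end{pro}

\begin{proof}
Let $v_k,e_k,h_k$ correspond to $u_{\eps_k}$, and let $v,e,h$ correspond to $u$. In this proof the constants may depend on $f$. Fix $0\le\vartheta\in C_c^\infty((1,4))$, positive on $[2,3]$ and with integral one, and set
\[
\Av_RF=\frac1R\int F(r)\vartheta(r/R)\,dr .
\]
We write $y\approx z$ if $\Av_R\|y-z\|^2\to0$ as $R\to\infty$. We know that $\Av_Re\le C$ and $Xv\approx0$. It suffices to prove that $v'\approx i\tilde p^{1/2}v$.

Let $\mathcal R$ be the linear span of the functions $(\sigma-t)^{-1}$, $\sigma>n_1$, on $(-\infty,n_1]$. The space $(n_1+1-t)\mathcal R$ contains $1$ and $(\sigma-t)^{-1}$ for $\sigma\ne n_1+1$. By the resolvent identity its uniform closure is an algebra. By the Stone--Weierstrass theorem this closure is $C([-\infty,n_1])$. Hence
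\begin{equation}\label{dense}
\text{every $\phi\in C_c((-\infty,n_1])$ is a limit of elements of $\mathcal R$ in the norm $\sup_t\,\jp{t}|\phi(t)|$.}
\end{equation}

\textbf{Step 1. Monotonicity.} Let $S=(\sigma-T)^{-1}$ with $\sigma>n_1$, and let $\mu$ be the form of Lemma \ref{A2}. Since $ST=\sigma S-1$, the function
\[
E_\sigma=\ip{Sv_k'}{v_k'}+\sigma\ip{Sv_k}{v_k}-\|v_k\|^2
\]
satisfies $|E_\sigma|\le Ce_k$ and
\[
dE_\sigma=\mu[v_k',v_k']+\sigma\mu[v_k,v_k]+\Big(2\Re\ip{S(h_k-i\eps_kv_k)}{v_k'}+O(me_k)\Big)dr .
\]
By \eqref{epsbound} and Proposition \ref{Papriori}, the last bracket is bounded in $L^1$ uniformly in $k$. Testing with a cutoff equal to $1$ on $[2r_0,R]$ and letting $R\to\infty$, we get
\begin{equation}\label{diss}
\big(\mu[v_k,v_k]+\mu[v_k',v_k']\big)\big([2r_0,\infty)\big)\le C_\sigma .
\end{equation}
The same argument gives \eqref{diss} for $v$. In particular $XSv\approx0$, by \eqref{mupos}.

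\textbf{Step 2. The operator $T$ acts as $\tilde p$.} We apply Lemma \ref{local} to $y=Sv$ and $z=\sigma y-v=py-X^*Xy$. It gives $(\sigma-\tilde p)Sv\approx v$. By \eqref{dense},
\begin{equation}\label{fc}
\phi(T)v\approx\phi(\tilde p)v,\qquad\phi\in C_c((-\infty,n_1]).
\end{equation}

\textbf{Step 3. Pairing $v_k$ with $v$.} Call a sequence of measures $\nu_k$ \emph{negligible} if $\sup_k|\nu_k|([R,\infty))\to0$ as $R\to\infty$. We write $\equiv$ for equality modulo negligible sequences.

Let $i,j\in\{0,1\}$ denote orders of differentiation in $r$. By \eqref{diss} and \eqref{muCS}, $\mu[v_k^{(i)},v^{(j)}]$ is negligible. This is the reason for keeping one factor fixed: we have no uniform control of the tails of $\mu[v_k,v_k]$. The measures $m(e_ke)^{1/2}dr$ and $\|g\|(e_k^{1/2}+e^{1/2})dr$ are negligible as well.

Put $a_{ij}=\ip{Sv_k^{(i)}}{v^{(j)}}$ and $c_{ij}=\ip{TSv_k^{(i)}}{v^{(j)}}=\sigma a_{ij}-\ip{v_k^{(i)}}{v^{(j)}}$. Writing $\eps=\eps_k$, we obtain from \eqref{ode}
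\begin{equation}\label{system}
\begin{aligned}
da_{00}&\equiv(a_{10}+a_{01})\,dr,& dc_{00}&\equiv(c_{10}+c_{01})\,dr,\\
da_{01}&\equiv(a_{11}-c_{00})\,dr,& da_{10}&\equiv(a_{11}-c_{00}-i\eps a_{00})\,dr,\\
da_{11}&\equiv-(c_{10}+c_{01}+i\eps a_{01})\,dr .
\end{aligned}
\end{equation}
For $\kappa>0$ set
\[
U=a_{11}+c_{00}+i\kappa(a_{10}-a_{01}),\qquad\tilde U=U+\eps\Big(\frac{a_{01}}{2\kappa}+\frac i2a_{00}\Big),\qquad\gamma=\exp\Big(-\frac{\eps r}{2\kappa}\Big).
\]
From \eqref{system} we get $dU\equiv\eps(\kappa a_{00}-ia_{01})dr$. It follows that
\[
d\tilde U\equiv\frac\eps{2\kappa}\big(U-2(c_{00}-\kappa^2a_{00})\big)dr,
\]
and hence
\[
d(\gamma\tilde U)\equiv-\frac\eps\kappa\gamma\,(c_{00}-\kappa^2a_{00})\,dr+O\big(\eps^2\gamma(e_ke)^{1/2}\big)dr .
\]
The integral of the last term is $O(\eps)$. We test this relation with $\int_0^{r/R}\vartheta$; there is no contribution from infinity because $\gamma$ decays exponentially. For fixed $R$ we then let $k\to\infty$. The result is the case $\phi(t)=(\sigma-t)^{-1}$ of
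\begin{equation}\label{key}
\lim_{R\to\infty}\limsup_{k\to\infty}\big|\Av_RU_{\kappa,\phi}-I_k(\kappa,\phi)\big|=0,
\end{equation}
where, for real $\phi$,
\begin{align*}
U_{\kappa,\phi}&=\ip{\phi(T)v'}{v'}+\ip{T\phi(T)v}{v}-2\kappa\Im\ip{\phi(T)v'}{v},\\
I_k(\kappa,\phi)&=\frac{\eps_k}\kappa\int_{r_0}^\infty\exp\Big(-\frac{\eps_kr}{2\kappa}\Big)\ip{(T-\kappa^2)\phi(T)v_k}{v}\,dr .
\end{align*}
Both terms in \eqref{key} are linear in $\phi$ and bounded by $C_\kappa\sup\jp{t}|\phi|$, uniformly in $R$ and $k$. By \eqref{dense}, \eqref{key} holds for all real $\phi\in C_c((-\infty,n_1])$.

\textbf{Step 4. Conclusion.} Fix $\phi\in C_c((0,n_1])$ with $0\le\phi\le1$ and $\phi=1$ on $[n_0,n_1]$. Given $\delta>0$, write $\phi$ as a finite sum of continuous functions $\phi_\ell\ge0$ such that $|\sqrt t-\kappa_\ell|\le\delta$ on the support of $\phi_\ell$. The numbers $\kappa_\ell$ can be taken in a fixed compact subset of $(0,\infty)$. Then
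\[
\sum_\ell\big|\ip{(T-\kappa_\ell^2)\phi_\ell(T)v_k}{v}\big|\le C\delta\sum_\ell\|\phi_\ell^{1/2}(T)v_k\|\,\|\phi_\ell^{1/2}(T)v\|\le C\delta\|v_k\|\|v\| .
\]
Thus $\sum_\ell|I_k(\kappa_\ell,\phi_\ell)|\le C\delta$. In the same way,
\[
\sum_\ell U_{\kappa_\ell,\phi_\ell}=\big\|\phi^{1/2}(T)v'-i(t\phi)^{1/2}(T)v\big\|^2+O(\delta e).
\]
We sum \eqref{key} over $\ell$ and let $\delta\to0$. This gives $\phi^{1/2}(T)v'\approx i(t\phi)^{1/2}(T)v$. Applying $\phi^{1/2}(T)$ and using \eqref{fc}, we find
\[
\phi(T)v'\approx i\tilde p^{1/2}v .
\]

It remains to show that $(1-\phi(T))v'\approx0$. The relation for $da_{01}$ in \eqref{system} also holds with $v$ in place of $v_k$, and it holds with the identity in place of $S$. Testing it with $\vartheta(r/R)/R$ gives
\[
\Av_R\big(\ip{\psi(T)v'}{v'}-\ip{T\psi(T)v}{v}\big)\to0
\]
for $\psi=1$ and for $\psi\in\mathcal R$. By \eqref{dense} this is true for $\psi=1-\phi$. Now $t(1-\phi)\le\phi_0:=t_+(1-\phi)$, where $\phi_0$ has compact support and $\phi_0(\tilde p)=0$. Therefore, by \eqref{fc},
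\[
\Av_R\|(1-\phi(T))v'\|^2\le\Av_R\ip{\phi_0(T)v}{v}+o(1)\to0 .\qedhere
\]
\end{proof}

\subsection{Uniqueness result}

For any solution of \eqref{H} and $r\ge r_0$, Green's formula gives
\begin{equation}\label{flux}
\Im\int_{|x|=r}\D^ru\,\bar u\,d\sigma=\Im\int_{|x|<r}f\bar u .
\end{equation}
Let $u$ be the difference of two solutions satisfying \eqref{rad}. Then the flux \eqref{flux} vanishes, so that
\[
\int_{|x|=r}\tilde n^{1/2}|u|^2\le\int_{|x|=r}|\D^ru-i\tilde n^{1/2}u|\,|u| .
\]
Hence $e(r)\le C\int_{|x|=r}|\D u-i\tilde n^{1/2}\omega u|^2$, and \eqref{rad} gives $\liminf e=0$. By Lemma \ref{rellich} and \eqref{ucp}, $u=0$.

Consequently all the limits considered above coincide, and the whole family $u_\eps$ converges. Finally, \eqref{mass} follows by averaging \eqref{flux} in $r$ and using \eqref{rad}. \qed

\section{Explicit radiation condition. Proof of Theorem \ref{T3}}\label{S5}

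Let $\cN^2$ be the integral on the right of \eqref{explicit}. By the Cauchy--Schwarz inequality, $N_1(f)\le C\cN$. By Fatou's lemma it is enough to treat $u=u_\eps$, $0<\eps\le1$, with uniform constants.

The function $m_1$ is integrable and $cr^{-2}\le m_1\le Cr^{-1}$. Landau's inequality on the half-line $[r,\infty)$ gives $|\partial_rp|\le Cm_1^{1/2}$.

We extend $X$, $p$ and $T$ to $r<r_0$ by their values at $r_0$, and we extend $m_1$ to $\R$ as $m_1(\max(|r|,r_0))$. Let $V=\zeta_0v$, where $\zeta_0$ is smooth, vanishes for $r\le r_0+1$ and equals $1$ for $r\ge r_0+2$. Then $V''+TV+i\eps V=H$ on $\R$, where $H-\zeta_0h$ is supported in $[r_0+1,r_0+2]$.

For functions of $r\in\R$ we denote the $L^2(dr)$ norm by $\|\cdot\|_2$, and we set
\[
\|y\|_-=\|\jp{r}^{-1/2}y\|_2,\qquad\|y\|_+=\|\jp{r}^{1/2}\log\jp{r}\,y\|_2,\qquad[y]_r=\|y\|+\|X(r)y\| .
\]
We write $[V]$ for the function $r\mapsto[V(r)]_r$. By \eqref{apriori}, \eqref{m1} and \eqref{epsbound},
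\begin{equation}\label{data}
\|XV\|_-+\|H\|_++\|m_1[V]\|_++\|m_1^{1/2}[V]\|_2+\|\jp{r}^{-1}V'\|_2+\eps\|V\|_2\le C\cN .
\end{equation}
Our goal is to bound $V'-i\tilde p^{1/2}V$ in the norm $\|\cdot\|_-$ over $r\ge r_0$.

\textbf{Step 1. Localization in the radial frequency.} Let $D=-i\partial_r$. For smooth $\theta$ with $\theta'\in C_c^\infty(\R)$ we write $y_\theta=\theta(D)y$. Let $k_\theta$ be the inverse Fourier transform of $\theta'$, which is a Schwartz function. If $A$ acts pointwise in $r$, then
\begin{equation}\label{comm}
[A,\theta(D)]y(r)=i\int k_\theta(s)\frac{A(r)-A(r-s)}s\,y(r-s)\,ds .
\end{equation}

Call a weight $w>0$ \emph{temperate} if $|w'|\le Cw/\jp{r}$. Then $w(r)\le C\jp{s}^Nw(r-s)$ for some $N$. Products of powers of $\jp{r}$, $\log\jp{r}$ and $m_1$ are temperate. By Schur's test, a kernel that decreases rapidly in $s$ defines a bounded operator on $L^2(w^2dr)$. By \eqref{comm} with $A=w$, so does $\theta(D)$. We use these facts freely, and $N$ denotes a large integer.

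Integrating $(rX)'=ir\beta$, we get
\[
\|(X(r)-X(r-s))y\|\le C|s|\jp{s}^N\big(\jp{r}^{-1}\|X(r-s)y\|+m_1(r)\|y\|\big).
\]
In particular $[y]_r\le C\jp{s}^N[y]_{r-s}$. Taking $A=X$ in \eqref{comm}, we find
\begin{equation}\label{XV}
\|XV_\theta\|_-\le C\cN,\qquad\|w[V_\theta]\|_2\le C\|w[V]\|_2\quad\text{for temperate }w .
\end{equation}
With $w=(2+r_+)^{-1}$ we see that $[V_\theta]$ and $V'_\theta$ are $O(\cN)$ in $L^2$ on any fixed half-line $r\le R$.

We say that a form on $\cV$ is $O(\alpha)$ if its value at $y,z$ is bounded by $C\alpha[y]_r[z]_r$. By \eqref{XT} and \eqref{m1}, for $r>r_0$,
\begin{equation}\label{Tprime}
T'=T_1+O(m_1),\qquad T_1:=\partial_rp+\frac2rX^*X=O(m_1^{1/2}),\qquad T_1'=O(m_1).
\end{equation}
Hence \eqref{comm} and \eqref{data} give
\begin{equation}\label{eqtheta}
V_\theta''+TV_\theta+i\eps V_\theta=H_\theta+[T,\theta(D)]V=X^*F_\theta+G_\theta,\qquad\|F_\theta\|_2+\|G_\theta\|_2\le C\cN .
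\end{equation}
If $\theta$ is supported in a fixed interval, the constants in \eqref{XV} and \eqref{eqtheta} are bounded by $C\|\theta\|_{C^N}$.

\textbf{Step 2. High and low frequencies.} Let $\rho$ be real and bounded, with $|\rho'|\le C\jp{r}^{-1}$, and put $y=\rho V_\theta$. By \eqref{comm} and \eqref{data},
\begin{equation}\label{rho}
\|y-\theta(D)(\rho V)\|_{H^1(\R;\cH)}\le C\cN .
\end{equation}
Testing \eqref{eqtheta} with $\rho y$ and taking real parts, we get
\[
\Big|\int\big(\ip{py}{y}-\|y'\|^2-\|Xy\|^2\big)dr\Big|\le C\cN\big(\cN+\|y\|_2+\|Xy\|_2\big).
\]
Suppose that $\theta(\tau)$ is supported in $|\tau|\ge2\sqrt{n_1}$, and take $\rho=1$. Then $\|y'\|_2^2\ge4n_1\|y\|_2^2$, and therefore
\begin{equation}\label{high}
\|V_\theta\|_2+\|V_\theta'\|_2\le C\cN .
\end{equation}
Suppose instead that $\theta$ is supported in $|\tau|\le\frac12\sqrt{n_0}$. Then $\|y'\|_2\le\frac12\sqrt{n_0}\|y\|_2+C\cN$ by \eqref{rho}, and therefore
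\begin{equation}\label{low}
\|\rho V_\theta\|_2\le C\big(\|\rho XV_\theta\|_2+\cN\big),\qquad\|[V_\theta]\|_-\le C\cN .
\end{equation}
The second bound follows from the first with $\rho=\jp{r}^{-1/2}$ and from \eqref{XV}.

\textbf{Step 3. Incoming frequencies.} Let $\tau_1=-\frac12\sqrt{n_0}$ and $\tau_2=-\frac14\sqrt{n_0}$. Define $\chi=1$ for $\tau\le\tau_1$, $\chi=0$ for $\tau\ge\tau_2$, and
\[
\chi(\tau)=\exp\Big(-\int_{\tau_1}^\tau\exp\Big(\frac{-2}{s-\tau_1}\Big)\frac{ds}{(\tau_2-s)^2}\Big),\qquad\tau_1<\tau<\tau_2 .
\]
Then $\chi$ is smooth and $\chi\chi'=-\eta^2$, with $\eta$ smooth and supported in $[\tau_1,\tau_2]$. We claim that $z=V_\chi$ satisfies
\begin{equation}\label{incoming}
\|z\|_-\le C\cN .
\end{equation}

Let $\zeta=\log(r/r_0)$ for $r>r_0$ and $\zeta=0$ otherwise. We test \eqref{eqtheta} with $\min(\zeta,L)z$ and take imaginary parts. We drop the nonnegative term containing $\eps$ and let $L\to\infty$. The limit is justified because $V$, $V'$ and $XV$ lie in $L^2$, $\zeta H_\chi\in L^2$, and $\zeta m_1^{1/2}$ is bounded. We obtain
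\begin{equation}\label{fluxin}
-\int_{r_0}^\infty\Im\ip{z'}{z}\frac{dr}r\le\Im\int\zeta\ip{H_\chi+[T,\chi(D)]V}{z}\,dr .
\end{equation}
Up to $O(\cN^2)$, the left side equals $-\int\ip{Dy}{y}dr$ with $y=\jp{r}^{-1/2}z$. Since $\chi$ is supported in $\tau\le\tau_2<0$, \eqref{rho} shows that it is at least $c\|z\|_-^2-C\cN^2$. The term with $H_\chi$ is at most $C\cN\|z\|_-$.

For the commutator, let $A=\zeta T_1$, extended by zero to $r\le r_0$. By \eqref{Tprime} and $\zeta'\le Cm_1^{1/2}$, both forms
\[
\frac{A(r)-A(r-s)}s\qquad\text{and}\qquad\zeta(r)\frac{T(r)-T(r-s)}s-A(r)
\]
are $O(\jp{s}^Nm_1(r)\log\jp{r})$. For the second one we need $r-s\ge r_0$, which holds whenever $V(r-s)\ne0$. By Schur's test, the error that either form produces between $V$ and a function $y$ is at most
\[
C\|m_1[V]\|_+\|[y]\|_-\le C\cN\|[y]\|_- .
\]
Using the second form in \eqref{comm}, together with \eqref{XV}, we get
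\[
\Im\int\zeta\ip{[T,\chi(D)]V}{z}dr=\Re\int\ip{AV_{\chi'}}{V_\chi}dr+O\big(\cN(\|z\|_-+\cN)\big).
\]
We now use the first form to commute $A$ with $\chi(D)$ and then with $\eta(D)$. The errors involve $y=V_{\chi'}$ and $y=V_\eta$, which are controlled by \eqref{low}. Thus
\[
\int\ip{AV_{\chi'}}{V_\chi}dr=\int\ip{AV_{\chi\chi'}}{V}dr+O(\cN^2)=-\int\ip{AV_\eta}{V_\eta}dr+O(\cN^2).
\]
Finally, since $\partial_rp\ge-m$,
\[
-\int\ip{AV_\eta}{V_\eta}dr\le\int_{r_0}^\infty\frac\zeta r\big(rm\|V_\eta\|^2-2\|XV_\eta\|^2\big)dr\le C\cN^2 .
\]
The last inequality follows from $rm\to0$ and from \eqref{low} with $\rho^2=\log\jp{r}/\jp{r}$, because a fixed half-line $r\le R$ contributes $O(\cN^2)$.

We have shown that $\|z\|_-^2\le C\cN(\cN+\|z\|_-)$. As $\|z\|_-$ is finite, \eqref{incoming} follows.

\textbf{Step 4. Outgoing frequencies.} In this step, norms of expressions containing $\tilde p$ are taken over $r\ge r_0$. For $\theta\in C_c^\infty$, equation \eqref{eqtheta} reads
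\[
V_{\tau^2\theta}=pV_\theta-X^*(XV_\theta+F_\theta)+i\eps V_\theta-G_\theta .
\]
If $\theta$ is supported in a fixed interval, Lemma \ref{local}, \eqref{data} and \eqref{XV} give
\begin{equation}\label{shell}
\|D^2V_\theta-\tilde pV_\theta\|_-\le C\|\theta\|_{C^N}\cN .
\end{equation}

Let $\chi_0\in C_c^\infty$ be equal to $1$ for $|\tau|\le2\sqrt{n_1}$. Then $\chi_+=\chi_0(1-\chi)$ is supported in $\tau\ge-\frac12\sqrt{n_0}$. With $\theta_t(\tau)=\exp(-t\tau)\chi_+(\tau)$ we have, for $\lambda\ge n_0$,
\[
(\tau-\sqrt\lambda)\chi_+(\tau)=\int_0^\infty\exp(-t\sqrt\lambda)\,(\tau^2-\lambda)\,\theta_t(\tau)\,dt,\qquad
\|\theta_t\|_{C^N}\le C\jp{t}^N\exp\big(\tfrac12t\sqrt{n_0}\big).
\]
We apply this identity to $V$ and then set $\lambda=\tilde p(r\omega)$ at each point. By \eqref{shell},
\[
\|DV_{\chi_+}-\tilde p^{1/2}V_{\chi_+}\|_-\le C\cN .
\]

To finish, write $V=V_{\chi_+}+\chi_0(D)z+V_{1-\chi_0}$. The last two terms and their derivatives are $O(\cN)$ in $\|\cdot\|_-$, by \eqref{incoming} and \eqref{high}. Hence $\|V'-i\tilde p^{1/2}V\|_-\le C\cN$. Together with \eqref{apriori}, this proves \eqref{explicit}. \qed

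\begin{proof}[Proof of Corollary \ref{cor}]
Let $x/|x|$ lie in one of the Lipschitz domains. On the sphere of radius $|x|$, the unit ball about $x$ contains a ball of a fixed radius $c$ whose directions lie in the same domain. Taking $\psi_x$ supported there, we obtain a local average with $|\tilde n-n_\infty|\le2\varpi(1/r)$. The first assertion follows because $|||u|||_1<\infty$. For the second, note that
\[
\int_{|x|\ge r_0}\varpi(1/r)^2\frac{|u|^2}r\le C|||u|||_1^2\sum_{j\ge2}\varpi(2^{-j})^2,
\]
and the sum is finite by \eqref{dini}.
\end{proof}

\section{Optimality. Proof of Proposition \ref{sharp}}\label{S6}

Let $b=0$ and let $n$ be bounded. We first observe that $\Im\int f\bar u\ne0$ for some $f\in C_c^\infty$. Take a nonzero real solution $u_0$ of the homogeneous equation near a closed ball $U$, and $f$ supported in $U$ with $\int fu_0\ne0$. Suppose that $\Im\int f\bar u=0$. Then \eqref{mass}, \eqref{rad} and Lemma \ref{rellich} show that $u$ has compact support. By unique continuation $u$ is supported in $U$, and so $\int fu_0=0$, a contradiction. For such an $f$, \eqref{mass} gives
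\begin{equation}\label{lower}
\int_R^{2R}\|v\|^2\frac{dr}r\ge c>0\qquad\text{for large }R .
\end{equation}
This proves (iv): for $n_\infty=1+\dist(\omega,\omega_0)$ we have $|\nabla_\omega n_\infty|=1$ almost everywhere.

\begin{proof}[Proof of (i)]
Fix a large $j_0$ and define $t_j$ by $\varpi(t_j)=8^{-j}$ for $j\ge j_0$. Let $\mathcal J$ be the set of $j>j_0$ with $t_{j-1}\ge512\,t_j$. Since \eqref{dini} fails,
\begin{equation}\label{diverge}
\sum_{j\in\mathcal J}64^{-j}\log(t_{j-1}/t_j)=\infty .
\end{equation}
Let $Z_j$ be a maximal $4t_j$-separated subset of $S^{d-1}$, and set
\[
n_\infty(\omega)=1+\sum_{j\in\mathcal J}8^{-j}\min\big(1,\dist(\omega,Z_j)/t_j\big).
\]
The $j$th term has Lipschitz constant $L_j=\varpi(t_j)/t_j$. By concavity $L_j$ is nondecreasing, and $L_{j-1}\le L_j/64$ for $j\in\mathcal J$. Hence $\sum_{i\in\mathcal J,\,i<j}L_i\le2L_{j-1}$. At distance $t\in[t_j,t_{j-1}]$, the values of $n_\infty$ therefore differ by at most $2L_{j-1}t+2\cdot8^{-j}\le4\varpi(t)$.

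Let $j\in\mathcal J$ and $z\in Z_j$. On the ball of radius $2t_j$ about $z$, the terms with $i<j$ oscillate by at most $8^{-j}/8$, and those with $i>j$ by at most $8^{-j}/7$. So the values of $n_\infty$ on $\{\dist(\cdot,z)\le t_j/4\}$ and on $\{t_j\le\dist(\cdot,z)\le2t_j\}$ differ by at least $8^{-j}/3$.

Take $\psi_x$ proportional to $(1-\dist(x,\cdot))_+$. Then $\tilde n$ is Lipschitz on the sphere of radius $r$, uniformly in $r$. If $r\le c\,8^{-j}/t_j$, it oscillates by at most $8^{-j}/12$ on each of the above balls. It follows that $|n_\infty-\tilde n|\ge8^{-j-1}$ on a fixed fraction of every unit ball of that sphere. By Poincar\'e's inequality,
\[
64^{-j}\|v\|^2\le C\|(n_\infty-\tilde n)v\|^2+C\|Xv\|^2,\qquad r_0\le r\le c\,8^{-j}/t_j .
\]
We integrate against $dr/r$ over the disjoint intervals $[1/t_{j-1},c\,8^{-j}/t_j]$. By \eqref{lower}, the left side contributes at least $c\,64^{-j}(\log(t_{j-1}/t_j)-Cj)$. So \eqref{diverge} and \eqref{apriori} give $\int\|(n_\infty-\tilde n)v\|^2dr/r=\infty$. Since \eqref{explicit} holds, \eqref{introrad} cannot.
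\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
Let $n=1$, and let $u$ be smooth and equal to $r^{-(d-1)/2}e^{-ir}(\log r)^{-1/2}$ for large $r$. Then $f=\Delta u+u$ is $O(r^{-(d+1)/2}(\log r)^{-3/2})$. So $N_1(f)<\infty$, and the right side of \eqref{explicit} is finite with any power of the logarithm smaller than $2$. The function $u$ satisfies \eqref{rad}, so it is the solution given by Theorem \ref{T2}. But the left side of \eqref{explicit} diverges like $\int dr/(r\log r)$.

The remaining examples are of von Neumann--Wigner type. Let $q=r^{-1}(\log r)^{-\alpha}$, fix $r_1>4$ with $\sin r_1=1$, and set
\[
A(r)=\exp\Big(-\int_{r_1}^rq(s)\sin^2s\,ds\Big),\qquad y=A\sin r .
\]
Then $y''+y=(A''/A-q\sin2r)y=O(q)y$. Let $u_0=r^{-(d-1)/2}y$ for $r\ge r_1$, continued as a smooth positive radial function for $r\le r_1$. The index $n=-\Delta u_0/u_0$ is smooth and radial, and $n=1+O(q)$.

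If $\alpha=1$, then $A\to0$. So $u_0$ is a nonzero solution of the homogeneous equation satisfying \eqref{rad}, which proves (iii).

If $\alpha=3/2$, then \eqref{main} and \eqref{m} hold with $p=1$. Condition \eqref{m1} holds with $m_1=Cq$ if the power of the logarithm is replaced by any smaller one. Take a radial $f\in C_c^\infty$ with $\int fu_0\ne0$. Then $u$ is radial, and for large $r$ the scalar function $v$ solves the same real differential equation as $y$. Since $q$ is integrable, $v$ and $v'$ are bounded. The flux $\Im(v'\bar v)$ is a nonzero constant, so $y=\Re(c_1v)$ for some $c_1\in\mathbb C$. With $w=v'-iv$ we get
\[
A^2+O(q)=y^2+y'^2=|c_1|^2|v|^2+O(|w|)=|c_1|^2\Im(v'\bar v)+O(|w|).
\]
Now $A(r)-A(\infty)$ is comparable to $(\log r)^{-1/2}$. Hence $A^2$ does not differ from any constant by a function in $L^2(dr/r)$. Therefore $\int|w|^2dr/r=\infty$, and \eqref{explicit} fails.
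\end{proof}

\section{Appendix}

We collect here the differential identities used above. If $p$ is Lipschitz in $r$, then \eqref{XT} and \eqref{main} give, for $y\in\cV$,
\begin{equation}\label{Tpos}
\ip{T'y}{y}=\ip{\partial_rp\,y}{y}+\frac2r\|Xy\|^2-2\Re\ip{i\beta y}{Xy}\ge\frac3{2r}\|Xy\|^2-3m\|y\|^2 .
\end{equation}
In general we replace $p$ and $m$ by their means $p_\delta$ and $m_\delta$ over $[r,r+\delta]$. Then $p_\delta$ is Lipschitz in $r$ and $\partial_rp_\delta\ge-m_\delta$. Moreover $p_\delta\to p$ pointwise and boundedly, and $m_\delta\to m$ in $L^1$.

\begin{lem}\label{A1}
If $y\in H^1_{loc}(\cV)\cap H^2_{loc}(\cH)$, then
\[
d\big(\|y'\|^2+\ip{Ty}{y}\big)\ge\Big(2\Re\ip{y''+Ty}{y'}+\frac3{2r}\|Xy\|^2-3m\|y\|^2\Big)dr .
\]
\end{lem}

\begin{proof}
Differentiate with $p_\delta$ in place of $p$, use \eqref{Tpos}, and let $\delta\to0$ in the sense of distributions.
\end{proof}

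\begin{lem}\label{A2}
Let $\sigma>n_1$ and $S=(\sigma-T)^{-1}$. For $y,z\in H^1_{loc}(\cH)$ define
\[
\mu[y,z]=d\ip{Sy}{z}-\Big(\ip{Sy'}{z}+\ip{Sy}{z'}-\frac{3m}{(\sigma-n_1)^2}\ip{y}{z}\Big)dr .
\]
Then $\mu[y,z]$ is a measure, and for every interval $I$,
\begin{gather}
\mu[y,y]\ge\frac1r\|XSy\|^2dr,\label{mupos}\\
|\mu[y,z]|(I)\le\mu[y,y](I)^{1/2}\,\mu[z,z](I)^{1/2}.\label{muCS}
\end{gather}
\end{lem}

\begin{proof}
If $p$ is Lipschitz in $r$, then $S'=ST'S$, and \eqref{mupos} follows from \eqref{Tpos} and $\|S\|\le(\sigma-n_1)^{-1}$. In general, let $S_\delta$ correspond to $p_\delta$. Then $S_\delta-S=S_\delta(p_\delta-p)S$ tends strongly to zero as a map from $\cH$ to $\cV$, with locally uniform bounds. So \eqref{mupos} passes to the limit. Thus $\mu$ is a nonnegative sesquilinear form with values in distributions. Its values are measures by polarization, and \eqref{muCS} is the Cauchy--Schwarz inequality.
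\end{proof}

The last identity is the usual Morawetz identity (compare \cite{PV1}, \cite{Z}), written for a field that need not be a gradient.

\begin{lem}\label{A3}
Let $u$ solve \eqref{He}, and let $Z$ be a real $C^2$ vector field with compact support in $|x|>r_0$. Put $\mathcal Zu=Z\cdot\D u+\frac12(\nabla\cdot Z)u$. Then
\begin{equation}\label{morawetz}
\begin{aligned}
\frac12\int n\,\nabla\cdot(Z|u|^2)={}&\Re\sum_{j,k}\int\partial_jZ_k\,(\D)_ju\,\overline{(\D)_ku}+\frac12\Re\int\nabla(\nabla\cdot Z)\cdot\D u\,\bar u\\
&+\Im\sum_{j,k}\int Z_kB_{kj}(\D)_ju\,\bar u+\Re\int(f-i\eps u)\overline{\mathcal Zu}.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Test \eqref{He} with $\mathcal Zu\in H^1$ and take real parts. Then use $[(\D)_j,(\D)_k]=iB_{kj}$, $2\Re(\bar u\,\mathcal Zu)=\nabla\cdot(Z|u|^2)$ and $\int\nabla\cdot(Z|\D u|^2)=0$.
\end{proof}

\end{document}
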